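\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\newcommand{\DD}{\mathcal D}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The TKK theorem for Jordan dialgebras]
{A short proof of the Tits--Kantor--Koecher theorem for Jordan dialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gubarev and Kolesnikov proved that the Tits--Kantor--Koecher construction
turns every Jordan dialgebra into a $\mathbb Z_3$-graded Leibniz algebra.
We derive this theorem directly from the defining identities, using pairs of
linear operators and the vector product in dimension three.
The proof needs neither conformal algebras nor the classical theorem
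for Jordan algebras, which it contains as a special case.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

An algebra is called a (left) Leibniz algebra \cite{Lod} if its left
multiplications are derivations, that is, if the expression
\begin{equation}\label{eq:Leib}
 \Lambda(x,y,z)=[x,[y,z]]-[y,[x,z]]-[[x,y],z]
\end{equation}
vanishes identically. Lie algebras are the anticommutative Leibniz algebras.
The parallel generalization of Jordan algebras is the class of Jordan
dialgebras, which arose in the works of R.~Vel\'asquez and R.~Felipe \cite{VF},
P.~Kolesnikov \cite{Kol}, and M.~Bremner \cite{Br}.

The Tits--Kantor--Koecher (TKK) construction \cite{Tits,Kan,Koe} embeds a
Jordan algebra into a graded Lie algebra. V.~Gubarev and P.~Kolesnikov \cite{GK}
extended it to an arbitrary Jordan dialgebra $J$. Their main theorem states that
\[
 \mathrm T(J)=J^+\oplus \mathrm S_0(J)\oplus J^-,
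\]
with an explicitly given bracket, is a $\mathbb Z_3$-graded Leibniz algebra.
They embed $J$ into a conformal algebra, build $\mathrm S_0(J)$ from conformal
endomorphisms, and prove that $\mathrm S_0(J)$ is a Leibniz algebra independent
of the embedding. Then they check the Leibniz identity on homogeneous triples
in $\mathrm T(J)$, writing out three families of triples and leaving the others
to the reader.

The only other route known to us is a reduction to the classical theorem.
By \cite[Section~6]{GK}, $\mathrm T(J)$ embeds into the current algebra over the
TKK Lie algebra of an auxiliary Jordan algebra $\hat J$, and this embedding can
itself serve as a proof. Reductions of this kind are developed systematically in
\cite{GK2}, where a two-dimensional tensor factor replaces the currents.
This route has three steps: to show that $\hat J$ is Jordan, to prove the
classical theorem, and to check that the embedding is well defined, injective,
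and multiplicative.

The purpose of this note is to show that the first and the last steps are
unnecessary. Once derivations are replaced with pairs of operators,
the proof of the classical theorem can be carried out in $J$ itself.
The argument consists of four substitutions into the defining identities of $J$
and four cases of \eqref{eq:Leib}, all of which are written out.
No unit and no finiteness condition is assumed.

The ingredients have the following origins. The presentation of the TKK algebra
as $(\mathfrak{sl}_2\otimes J)\oplus\{\text{derivations}\}$ is due to
J.~Tits \cite{Tits}, and case (4) in the proof of Proposition~\ref{prop:Tits}
is the classical computation for that algebra, with the order of factors
taken into account. The bracket on pairs of operators is a hemisemidirect
product in the sense of \cite{KW}; similar pairs occur as biderivations
in \cite{Lod}. The relations in Lemmas~\ref{lem:cyclic} and~\ref{lem:der} are
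essentially those of \cite[Section~5]{GK}, and we prove them in full.
Our contribution is to combine these ingredients into a direct proof.

Section~\ref{sec2} fixes the notation. In Section~\ref{sec3}, we describe
$\mathrm S_0(J)$ by pairs of operators. Section~\ref{sec4} contains the proof of
the theorem, followed by a check that our $\mathrm T(J)$ is exactly the algebra
defined in \cite{GK}.

\section{Preliminaries}\label{sec2}

\subsection{Jordan dialgebras}

Let $\Bbbk$ be a field of characteristic different from $2$
(in \cite{GK}, characteristic $3$ is excluded as well), and write
$(a,b,c)=(ab)c-a(bc)$. A {\em Jordan dialgebra\/} is a $\Bbbk$-algebra $J$
such that
\begin{equation}\label{eq:def}
 (ab)d=(ba)d,\qquad (a^2,b,d)=2(a,b,ad),\qquad a(a^2d)=a^2(ad).
\end{equation}

By the first identity, the subspace $N=\{n\in J\mid nJ=0\}$ contains all
commutators. It is an ideal, since $an=an-na\in N$ for $n\in N$.
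Thus $J/N$ is commutative, and a product $ad$ depends only on $d$ and on the
class of $a$ in $J/N$. We may therefore use commutativity inside any left
factor, and we do so without comment. In particular,
\[
 q(a,b,c;d)=(ab)(cd)+(bc)(ad)+(ac)(bd)
\]
is symmetric in $a,b,c$. The complete linearizations of the other two
identities in \eqref{eq:def} are
\begin{align}
 q(a,b,c;d)&=a(b(cd))+c(b(ad))+(b(ac))d, \label{eq:J1}\\
 q(a,b,c;d)&=a((bc)d)+b((ac)d)+c((ab)d). \label{eq:J2}
\end{align}

\subsection{The vector product}

For $u,v$ in the space $V=\mathfrak{sl}_2(\Bbbk)$, put
$u\times v=\frac12(uv-vu)$ and $\ip uv=\frac12\tr(uv)$.
The trilinear form $\ip u{v\times w}$ is alternating, by cyclicity of the trace.
Since $uv+vu=2\ip uv$, we also have the usual rule
\begin{equation}\label{eq:cross}
 u\times(v\times w)=\ip uv w-\ip uw v .
\end{equation}
In the basis $h=e_{11}-e_{22}$, $v_-=e_{12}$, $v_+=2e_{21}$,
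\begin{equation}\label{eq:table}
\begin{gathered}
 h\times v_\pm=\mp v_\pm,\qquad v_\pm\times v_\mp=\mp h,\\
 \ip hh=\ip{v_+}{v_-}=1,\qquad \ip h{v_\pm}=\ip{v_\pm}{v_\pm}=0 .
\end{gathered}
\end{equation}

\section{Structure algebra}\label{sec3}

\subsection{Pairs of operators}

Equip $P=\End J\oplus\End J$ with the bracket
\begin{equation}\label{eq:P}
 [(\varphi,\varphi'),(\psi,\psi')]=([\varphi,\psi],[\varphi,\psi']),
\end{equation}
where the brackets on the right are commutators. Then $P$ is a Leibniz algebra:
in each component, $\Lambda=0$ is the Jacobi identity in $\End J$.

For $a\in J$, let $L_a=(\ell_a,r_a)\in P$, where $\ell_ac=ac$ and $r_ac=ca$.
The pair $D_{a,b}=[L_a,L_b]=(\varphi,\varphi')$ is given by
\begin{equation}\label{eq:Dab}
 \varphi c=a(bc)-b(ac),\qquad \varphi'c=a(cb)-(ac)b .
\end{equation}
Denote by $\DD$ the linear span of all $D_{a,b}$, $a,b\in J$.

\begin{lem}\label{lem:cyclic}
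For all $a,b,c\in J$ we have $D_{ab,c}=D_{a,bc}+D_{b,ac}$.
\end{lem}

\begin{proof}
By \eqref{eq:Dab}, the two components of $D_{ab,c}-D_{a,bc}-D_{b,ac}$ send
$d\in J$ to
\begin{gather*}
 q(a,b,c;d)-a((bc)d)-b((ac)d)-c((ab)d),\\
 q(a,d,b;c)-a(d(bc))-b(d(ac))-(d(ab))c .
\end{gather*}
These vanish by \eqref{eq:J2} and \eqref{eq:J1}, respectively.
\end{proof}

\subsection{Inner di-derivations}

\begin{lem}\label{lem:der}
If $D=(\varphi,\varphi')\in\DD$ and $c,d\in J$, then
\begin{gather}
 \varphi(cd)=(\varphi c)d+c(\varphi d),\qquad
 \varphi'(cd)=c(\varphi'd)+d(\varphi'c), \label{eq:der}\\
 \varphi c-\varphi'c\in N,\qquad \varphi'N=0, \label{eq:N}\\
 {}[D,L_c]=L_{\varphi c},\qquad [L_c,D]=-L_{\varphi'c}. \label{eq:DL}
\end{gather}
\end{lem}

\begin{proof}
We may assume $D=D_{a,b}$. In the two equalities \eqref{eq:der}, the left-hand
side minus the right-hand side is, respectively,
\begin{gather*}
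 \bigl\{a(b(cd))+c(b(ad))+(b(ac))d\bigr\}
   -\bigl\{b(a(cd))+c(a(bd))+(a(bc))d\bigr\},\\
 \bigl\{a((cd)b)+c((ad)b)+d((ac)b)\bigr\}
   -\bigl\{c(a(db))+d(a(cb))+(a(cd))b\bigr\}.
\end{gather*}
By \eqref{eq:J1} and \eqref{eq:J2}, these are $q(a,b,c;d)-q(b,a,c;d)=0$ and
$q(a,c,d;b)-q(c,a,d;b)=0$.

The two expressions in \eqref{eq:Dab} agree in the commutative algebra $J/N$,
and both terms of $\varphi'c$ vanish when $c\in N$. This gives \eqref{eq:N}.

Finally, \eqref{eq:der} says that $[\varphi,\ell_c]=\ell_{\varphi c}$,
$[\varphi,r_c]=r_{\varphi c}$, and $[\ell_c,\varphi']=-r_{\varphi'c}$.
Since $\ell_{\varphi c}=\ell_{\varphi'c}$ by \eqref{eq:N}, we obtain
\eqref{eq:DL}.
\end{proof}

The Leibniz identity in $P$ and \eqref{eq:DL} give
\begin{equation}\label{eq:DD}
 [D,D_{a,b}]=D_{\varphi a,b}+D_{a,\varphi b},
\end{equation}
so $\DD$ is a subalgebra of $P$.

Let $L(J^2)=\{L_c\mid c\in J^2\}$. The {\em structure algebra\/} of $J$ is the
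formal direct sum
\[
 \mathrm S_0(J)=L(J^2)\oplus\DD .
\]
Brackets of elements of the summands are computed in $P$. The result is placed
in $\DD$ if both arguments come from the same summand, and in $L(J^2)$
otherwise. This is possible by \eqref{eq:DL} and \eqref{eq:DD}, because
$\varphi J$ and $\varphi'J$ lie in $J^2$.

\section{The Tits--Kantor--Koecher construction}\label{sec4}

\subsection{The Tits form}

Extend the bracket of $\DD$ to the space $\mathcal L=(V\otimes J)\oplus\DD$ by
\begin{equation}\label{eq:Tits}
\begin{gathered}
 {}[u\otimes a,v\otimes b]=(u\times v)\otimes ab+\ip uv D_{a,b},\\
 {}[D,u\otimes a]=u\otimes\varphi a,\qquad [u\otimes a,D]=-u\otimes\varphi'a,
\end{gathered}
\end{equation}
where $u,v\in V$, $a,b\in J$, and $D=(\varphi,\varphi')\in\DD$.

\begin{prop}\label{prop:Tits}
The algebra $\mathcal L$ is a Leibniz algebra.
\end{prop}

\begin{proof}
By trilinearity, it suffices to prove $\Lambda(x,y,z)=0$ in the following four
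cases. Throughout, $D=(\varphi,\varphi')$ and $E=(\psi,\psi')$ are elements
of $\DD$.

(1) Let $x=D$. We have to show that $[D,\,\cdot\,]$ is a derivation.
On two elements of $V\otimes J$, this follows from \eqref{eq:der} and
\eqref{eq:DD}. On the products $[E,u\otimes a]$ and $[u\otimes a,E]$, it amounts
to the equalities $\varphi\psi=[\varphi,\psi]+\psi\varphi$ and
$\varphi\psi'=\psi'\varphi+[\varphi,\psi']$. On two elements of $\DD$, it is the
Leibniz identity in $P$.

(2) Let $x=u\otimes a$, $y=D$. By case (1) and \eqref{eq:N},
\[
 \Lambda(x,D,z)=\Lambda(x,D,z)+\Lambda(D,x,z)=-[u\otimes n,z],
 \qquad n=\varphi a-\varphi'a\in N .
\]
The last bracket vanishes for $z\in V\otimes J$ since $\ell_n=0$, and for $z=E$
since $\psi'n=0$.

(3) Let $x=u\otimes a$, $y=v\otimes b$, $z=D$. By \eqref{eq:DL},
\begin{align*}
 [x,[y,D]]&=-(u\times v)\otimes a(\varphi'b)+\ip uv\,[L_a,[L_b,D]],\\
 {}[y,[x,D]]&=\phantom{-}(u\times v)\otimes b(\varphi'a)+\ip uv\,[L_b,[L_a,D]],\\
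 {}[[x,y],D]&=-(u\times v)\otimes\varphi'(ab)+\ip uv\,[[L_a,L_b],D].
\end{align*}
Hence $\Lambda(x,y,D)=0$ by \eqref{eq:der} and the Leibniz identity in $P$.

(4) Let $x=u\otimes a$, $y=v\otimes b$, $z=w\otimes c$. Put
\[
 \tilde u=\ip vw u,\qquad \tilde v=\ip uw v,\qquad \tilde w=\ip uv w,\qquad
 \tau=\ip u{v\times w}.
\]
By \eqref{eq:cross} and \eqref{eq:Dab},
\begin{align*}
 [x,[y,z]]&=(\tilde w-\tilde v)\otimes a(bc)
    -\tilde u\otimes\bigl(b(ac)-(ab)c\bigr)+\tau D_{a,bc},\\
 {}[y,[x,z]]&=(\tilde w-\tilde u)\otimes b(ac)
    -\tilde v\otimes\bigl(a(bc)-(ab)c\bigr)-\tau D_{b,ac},\\
 {}[[x,y],z]&=(\tilde u-\tilde v)\otimes (ab)c
    +\tilde w\otimes\bigl(a(bc)-b(ac)\bigr)+\tau D_{ab,c}.
\end{align*}
Subtract the last two lines from the first. The tensors cancel, leaving
$\tau(D_{a,bc}+D_{b,ac}-D_{ab,c})$, which is zero by Lemma~\ref{lem:cyclic}.
\end{proof}

\subsection{Super-structure algebra}

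For $X=L_c+D\in\mathrm S_0(J)$ with $D=(\varphi,\varphi')$, and for $a\in J$, put
\[
 X\vdash a=ca+\varphi a,\qquad X\dashv a=ac+\varphi'a,\qquad X^*=-L_c+D .
\]
Let $J^\pm=\{a^\pm\mid a\in J\}$ be two copies of $J$. Following \cite{GK},
extend the bracket of $\mathrm S_0(J)$ to
$\mathrm T(J)=J^+\oplus\mathrm S_0(J)\oplus J^-$ by
\begin{equation}\label{eq:TKK}
\begin{aligned}
 {}[a^\pm,b^\pm]&=0, &\qquad [a^\pm,b^\mp]&=\mp L_{ab}+D_{a,b},\\
 {}[X,a^-]&=(X\vdash a)^-, &\qquad [a^-,X]&=-(X\dashv a)^-,\\
 {}[X,a^+]&=(X^*\vdash a)^+, &\qquad [a^+,X]&=-(X^*\dashv a)^+ .
\end{aligned}
\end{equation}

\begin{thm}[{\cite[Section~6]{GK}}]\label{thm:main}
For every Jordan dialgebra $J$, the algebra $\mathrm T(J)$ is a Leibniz algebra.
It is graded by $\mathbb Z$, and hence by $\mathbb Z_3$, with $J^\pm$ in
degree $\pm1$ and $\mathrm S_0(J)$ in degree~$0$.
\end{thm}

\begin{proof}
The grading is visible in \eqref{eq:TKK}. By \eqref{eq:table}, the first formula
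of \eqref{eq:Tits} reads
\begin{gather*}
 [v_\pm\otimes a,v_\pm\otimes b]=0,\qquad
 [v_\pm\otimes a,v_\mp\otimes b]=\mp h\otimes ab+D_{a,b},\\
 {}[h\otimes c,v_\pm\otimes a]=\mp v_\pm\otimes ca,\qquad
 [v_\pm\otimes a,h\otimes c]=\pm v_\pm\otimes ac,\\
 {}[h\otimes c,h\otimes d]=D_{c,d}.
\end{gather*}
Compare these formulas and the second line of \eqref{eq:Tits} with
\eqref{eq:TKK} and \eqref{eq:DL}. We see that
$(v_+\otimes J)\oplus(h\otimes J^2)\oplus\DD\oplus(v_-\otimes J)$
is a subalgebra of $\mathcal L$, and that
\[
 v_\pm\otimes a\mapsto a^\pm,\qquad h\otimes c\mapsto L_c,\qquad D\mapsto D
\]
is a homomorphism of this subalgebra onto $\mathrm T(J)$.
The theorem now follows from Proposition~\ref{prop:Tits}.
\end{proof}

\begin{rem}\label{rem:conformal}
Let us check that $\mathrm S_0(J)$, and therefore $\mathrm T(J)$, is the algebra
defined in \cite{GK}. There $J$ is embedded into a conformal algebra $C$, which
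is a $\Bbbk[T]$-module. A conformal endomorphism $f$ of $C$ is a certain
sequence $(f_n)_{n\ge0}$ of linear operators, in which $f_0$ commutes with $T$.
The actions and the bracket are defined by
\[
 f\vdash x=f_0x,\qquad f\dashv x=\sum_{n\ge0}T^nf_nx,\qquad
 [f,g]_n=f_0g_n-g_nf_0 .
\]
Di-endomorphisms are those $f$ for which both actions preserve $J$, taken
modulo those for which both actions vanish on $J$. Thus, by definition,
restricting the two actions to $J$ maps di-endomorphisms injectively into $P$.
This map preserves brackets, since $f_0T=Tf_0$ gives
\[
 [f,g]\vdash x=[f_0,g_0]x,\qquad
 [f,g]\dashv x=f_0(g\dashv x)-g\dashv(f_0x).
\]
The conformal multiplication by $a\in J$ acts on $J$ by $x\mapsto ax$ and
$x\mapsto xa$, so its image is our $L_a$. In \cite{GK}, the structure algebra is
the formal direct sum of the spans of all $L_{ab}$ and of all $[L_a,L_b]$, with
mixed brackets given by \eqref{eq:DL}. It therefore coincides with ours,
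together with its two actions on $J$. In particular, it does not depend on $C$,
which required a separate argument in \cite{GK}.
\end{rem}

\begin{rem}
Formulas \eqref{eq:Tits} make sense on $(V\otimes J)\oplus P$ for any algebra
$J$, and the cancellation in case (4) uses only $(ab)c=(ba)c$. For such an
algebra, the proof of Lemma~\ref{lem:cyclic} shows that the Leibniz identity on
$V\otimes J$ is equivalent to \eqref{eq:J1} and \eqref{eq:J2} together. So the
two defining identities of degree four are the two components of a single
equation in $P$.
\end{rem}

\end{document}
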